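# Thouless pumping of SU(N) fermions without a Zeeman field: a selection rule for split Dirac monopoles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Repulsion splits the Dirac monopole of the SU($N$) Rice-Mele pump into $N$ monopoles, and a staggered Zeeman field was introduced to sustain pumping around them [Lam and Yan, arXiv:2405.10291]. We determine which charges can be pumped with no such field and no control of the flavor state. Any SU($N$)-symmetric drive that works for all flavor states of a Mott insulator with sublattice occupations $n_A,n_B$ pumps an integer multiple of $n_A-n_B$. Centered, dimerized Rice-Mele loops attain this quantum for every $U>0$. For odd $N$, the central monopole thus pumps one particle per cycle at any flavor entropy, and it does so on the usual circular path as well. For dimerized loops around any other single monopole, flavor entropy keeps the charge below one in every cycle. All bounds are uniform in the system size.

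---

A Thouless pump moves an integer charge per cycle when it follows a gapped ground state [1,2], as observed with ultracold atoms [3]. For two-component fermions, strong repulsion splits the singularity of the Rice-Mele pump in two and closes the spin gap between the two pieces [4,5]. Experiments at ETH observed the resulting breakdown [6]. They also found that a loop around one piece pumps one particle in the first cycle and less afterwards, because spin triplets block the transfer [7].

Lam and Yan [8] located $N$ monopoles for bosons and SU($N$) fermions with $N$ particles per unit cell. They traced the failure of the fermionic pump to flavor degeneracy and restored pumping with a staggered Zeeman field, extending Ref. [5]. Their evidence is degenerate perturbation theory and simulations for $N=2,3$. Nonlocal repulsion offers another remedy [9]. Both remedies rely on a nondegenerate ground state.

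Kumar, Seifert, Berg, and Rosch [10] recently argued that a quarter-filled SU(2) Mott insulator pumps with exponential accuracy even when its spins are hot, while the half-filled ETH pump has no such protection. This raises the question of which Mott insulators can be pumped regardless of their flavor state, and by how much.

Here we answer this question for all $N$. There are three results. (i) The staggered field is unnecessary for loops centered on $\Delta=0$, which pump the number of enclosed monopoles for every flavor state. (ii) The resulting quantum $n_A-n_B$ is optimal: a selection rule excludes every charge that is not a multiple of it, for any symmetric drive. (iii) Around an off-center monopole we obtain the exact efficiency, a bound valid in all cycles, and a reversal of the current in the second cycle.

*Model and monopoles.—* Consider a ring of $L\ge3$ cells with $N\ge2$ flavors, $U>0$, and $\hbar=1$:

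$$
H(t)=K(t)-\Delta(t)M+UD,\qquad K=-\sum_{j,\alpha}J_j(t)\big(c^\dagger_{j+1,\alpha}c_{j\alpha}+\text{h.c.}\big).\tag{1}
$$

Here $M=\sum_{j\in A}n_j-\sum_{j\in B}n_j$ and $D=\frac12\sum_jn_j(n_j-1)$. The hopping is $J_1$ between an $A$ site and the $B$ site on its right, and $J_2$ on the other bonds. For period $T$, the charge pumped in cycle $n$ is

$$
Q_n=\frac1{2L}\int_{(n-1)T}^{nT}\langle I\rangle\,dt,\qquad I=\sum_{j,\alpha}\big(iJ_jc^\dagger_{j+1,\alpha}c_{j\alpha}+\text{h.c.}\big).\tag{2}
$$

With $N$ particles per cell and no hopping, the ground-state occupations change from $(n_A,n_B)=(q-1,N-q+1)$ to $(q,N-q)$ at

$$
\Delta_q=U\Big(q-\frac{N+1}2\Big),\qquad q=1,\dots,N.\tag{3}
$$

The points $J_1=J_2$, $\Delta=\Delta_q$ are the monopoles of Ref. [8] at zero Zeeman field. The plateau $(q,N-q)$ contains $\binom Nq^2$ states per cell. We call any pure or mixed state with fixed occupations $(n_A,n_B)$ a *flavor state*. A pump is *flavor blind* if one cycle returns every flavor state to the same occupations.

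*Effective two-site Hamiltonian.—* On one bond, define $S_+=\sum_\alpha c^\dagger_{A\alpha}c_{B\alpha}$ and $S_z=(n_A-n_B)/2$. These generate a pseudospin that commutes with flavor rotations and with the particle number of the bond [11]. Up to a function of that number, the bond Hamiltonian is exactly

$$
h=-2JS_x-2\Delta S_z+US_z^2.\tag{4}
$$

In a multiplet of spin $s$, this describes $2s$ bosons in a double well. The levels $S_z=m$ and $m+1$ cross at $\Delta=U(m+\frac12)$ when $J=0$. A multiplet with $N$ particles therefore sees only the $2s$ innermost monopoles, and a general flavor state populates many multiplets.

We first consider *dimerized loops*, in the spirit of Ref. [12]. In the first half cycle $J_2=0$, and $\Delta$ goes from $\Delta_+$ to $\Delta_-$. In the second, $J_1=0$, and $\Delta$ returns. The active hopping is positive inside its half cycle and zero at both ends. The couplings are smooth functions of $t/T$ whose derivatives all vanish at those ends, and $\Delta_\pm\notin\frac U2\mathbb Z$. Each half cycle is then a product of two-site gates $G$.

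Within a multiplet, $h$ is tridiagonal with nonzero off-diagonal entries when $J>0$, so its spectrum is simple. At the ends, the energies $Um^2-2\Delta_\pm m$ are distinct. The adiabatic theorem [13] gives

$$
\|G-G_0\|\le\xi,\qquad \xi=O(T^{-k})\ \text{ for every }k.\tag{5}
$$

The *ideal gate* $G_0$ maps the $i$th lowest initial level of each multiplet to the $i$th lowest final level, up to a phase. Since $\xi$ is a two-site quantity, it does not depend on $L$.

*Centered loops.—* Write $\mu=\langle M\rangle/L$ for the sublattice imbalance.

**Theorem 1.** For a dimerized loop with $\Delta_-=-\Delta_+$, any $U>0$, and any initial state with imbalance $\mu_0$,

$$
|Q_n-\mu_0|\le4Nn\xi.\tag{6}
$$

In particular, every flavor state of the plateau containing $\Delta_+>0$ pumps $n_A-n_B$, the number of enclosed monopoles, up to this error.

*Proof.* The energy of level $m$ at $\Delta_+$ equals that of level $-m$ at $\Delta_-$. Hence $G_0$ maps $m$ to $-m$ in every multiplet and exchanges the two occupations. Let $\mu_k$ be the imbalance after $k$ half cycles. Since $\|2S_z\|\le N$, Eq. (5) gives $|\mu_{k+1}+\mu_k|\le2N\xi$, so $|\mu_k-(-1)^k\mu_0|\le2Nk\xi$. Only one type of bond carries current at a time, so the continuity equation gives

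$$
Q_n=\tfrac14\big(\mu_{2n-2}-2\mu_{2n-1}+\mu_{2n}\big).\tag{7}
$$

Equation (6) follows. ∎

The two sublattice populations move in opposite directions, as in the two-band SU(2) pump of Ref. [14]. For SU($N$), this counterflow carries a net charge on the partially imbalanced ground-state plateaus. A gapped SU($N$)-symmetric ground state could only pump a multiple of $N$, since all flavors would have the same Chern number.

*Circular path.—* The hoppings need not be switched off. Up to the origin of time, the path used in Ref. [8] is

$$
\Delta=\Delta_0\cos\phi,\qquad J_{1,2}=J(1\pm\sin\phi),\qquad\phi=2\pi t/T.\tag{8}
$$

For odd $N$ and $U\ge6\Delta_0$, it encloses only the central monopole. Set $\epsilon=J/\Delta_0$ and $\lambda=J^2T/\Delta_0$.

**Theorem 2.** Let $N$ be odd and $U\ge6\Delta_0$. Start from any flavor state with $(n_A,n_B)=(\frac{N+1}2,\frac{N-1}2)$, or from a ground state of $H(0)$ with $NL$ particles. There are constants $C,\epsilon_0>0$, depending only on $N$, such that for $\epsilon\le\epsilon_0$ and $\lambda\ge1$,

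$$
|Q_n-1|\le C\Big(\frac{n^2}\lambda+n^3\lambda^2\sqrt\epsilon\Big).\tag{9}
$$

The proof is in Sec. I of the Supplemental Material. Choosing $\lambda=\epsilon^{-1/6}$ gives an error $O(n^3\epsilon^{1/6})$, so the number of quantized cycles diverges as $\epsilon\to0$. The flavors are not frozen in this limit, because the superexchange energy $J^2/\Delta_0$ times the period equals $\lambda\gg1$.

*Arbitrary drives.—* We next ask whether another protocol could pump a smaller charge. Let $H(t)$ be any sum of bounded finite-range terms with spatial period two, each invariant under U($N$) flavor rotations. This allows exchange pulses, density-dependent hopping, and modulated interactions. The drive need not be slow.

Let $\mathcal T_x^\alpha$ be the operator for the number of flavor-$\alpha$ particles crossing bond $x$ in one cycle. The pumped charge $Q$ is the average over $x$ of $\sum_\alpha\langle\mathcal T_x^\alpha\rangle$. Two numbers describe the drive:

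- $\rho$ is the largest probability, over sites and initial flavor states, that a site has the wrong occupation after one cycle.
- $\zeta_R$ is the largest change in norm of $\mathcal T_x^\alpha$ when only the terms within $R$ sites on each side of $x$ are kept.

The Lieb-Robinson bound [15] makes $\zeta_R$ exponentially small, uniformly in $L$, once $R$ exceeds the light cone of one cycle. For dimerized loops $\zeta_2=0$ at any $T$.

**Theorem 3.** Fix any occupations $(n_A,n_B)$. Suppose each term acts on at most $R$ consecutive sites and $L\ge2R$. There is an integer $b$ such that, for every flavor state,

$$
\big|Q-b\,(n_A-n_B)\big|\le N\big(5R\sqrt\rho+7\zeta_R\big).\tag{10}
$$

The proof is in Sec. II of the Supplemental Material. Locality forces all flavor states to pump the same charge, so it suffices to test one. In the test state, Pauli blocking leaves exactly $|n_A-n_B|$ flavors mobile, and symmetry makes them pump equal integers.

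Theorem 1 realizes $b=1$, and repeating or reversing the loop gives any $b$. The charges of flavor-blind pumps therefore form exactly the set $(n_A-n_B)\mathbb Z$.

This rule explains the contrast found in Ref. [10]. Quarter filling has $(n_A,n_B)=(1,0)$ and admits every integer. The ETH Mott state has $(1,1)$ and admits only zero, whatever the drive. With $N$ particles per cell, a flavor-blind pump of one particle exists if and only if $N$ is odd and the initial plateau borders the central monopole.

The rule also constrains the band insulator $(N,0)$, which is a single state. Suppose a drive of fixed strength pumps $Q=1$ from it on a long ring. Taking $R=O(1+T)$ with $7N\zeta_R\le\frac12$ gives $\rho\ge(10NR)^{-2}$. Its defects thus cannot vanish faster than $T^{-2}$.

*Off-center monopoles.—* Finally, take a dimerized loop around one monopole $q\le N/2$, with

$$
\Delta_q-\tfrac U2<\Delta_-<\Delta_q<\Delta_+<\Delta_q+\tfrac U2.
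$$

The other off-center monopoles follow by exchanging $A$ and $B$. We use ideal gates. Since $Q_n$ depends on $O(n^2)$ gates, the true value differs by $O(n^2\xi)$. The ratio of the degeneracies of the two adjacent plateaus is

$$
\eta=\binom N{q-1}^2\Big/\binom Nq^2=\Big(\frac q{N-q+1}\Big)^2<1.\tag{11}
$$

**Theorem 4.** (a) Start from the equal mixture of all flavor states of $(q,N-q)$. The first half cycle transfers a particle on exactly a fraction $\eta$ of the active bonds. In every cycle, $|Q_n|\le p_*<1$, where $p_*\in(0,1)$ solves

$$
2h_2(p_*)=p_*\ln(1/\eta),\qquad h_2(p)=-p\ln p-(1-p)\ln(1-p).\tag{12}
$$

Moreover, $p_*\le e\sqrt\eta$.

(b) For the outermost monopole $q=1$, start from SU($N$) singlets on the $J_1$ bonds. Then

$$
Q_1=1,\qquad Q_2=-\frac12\Big(1-\frac5{N^2}+\frac5{N^4}-\frac3{N^6}\Big).\tag{13}
$$

As $N\to\infty$ at fixed $n$, $Q_n$ tends to the periodic sequence $1,-\frac12,-\frac12,1,\dots$

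The proof is in Sec. III of the Supplemental Material. The blocking mechanism is the SU($N$) version of that in Refs. [7,10]. Equation (13) gives $Q_2=-1/128$ for SU(2) and $-61/243$ for SU(3). An idealized ETH pump therefore almost stops after one perfect cycle, and for larger $N$ it runs appreciably backwards.

In summary, the monopoles of Ref. [8] can pump SU($N$) fermions without a staggered field and at maximal flavor entropy. The charge quantum is then $n_A-n_B$, and no symmetric drive can reduce it. The simplest test at $N$ particles per cell is the central monopole of an SU(3) gas. Equation (9) is a power-law bound with an unevaluated constant, so it establishes neither exponential protection nor the accuracy at the parameters simulated in Ref. [8]. Equation (13) concerns dimerized loops and is not a fit to the experimental trajectory.

---

# Supplemental Material

## I. Pumping along the circular path

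We prove Theorem 2. Constants $C,c>0$ depend only on $N$. Put

$$
r=\tfrac{N-1}2,\qquad g=\Delta_0\sqrt\epsilon,\qquad\kappa=\lambda\sqrt\epsilon.
$$

The times with $|\Delta|\le g$ form two *windows* per cycle. The remaining times form the *plateau stages*, where $J\le|\Delta|$.

### A. Counting defects

Define

$$
W=\tfrac12\sum_j(n_j-r)(n_j-r-1),\qquad F_\pm=\sum_j(n_j-\bar n_j^\pm)^2=2W+L\mp M.\tag{S1}
$$

The target occupations $\bar n^+$ are $(r+1,r)$ on $(A,B)$, and $\bar n^-$ are $(r,r+1)$. At fixed particle number, $W$ equals $D$ up to a constant, and $0\le W\le F_\pm$. Write $w=\langle W\rangle/L$ and $f=\langle F_\pm\rangle/L$, taking the sign of $\Delta$.

A flavor state starts with $f=0$. For a ground state, measure the energy of $H_0=-\Delta_0M+UD$ from its value on the flavor states. This energy is $UW+\Delta_0(L-M)\ge\Delta_0F_+$. The variational principle then gives $\Delta_0\langle F_+\rangle\le\|K\|\le CJL$. In both cases $w\le f\le C\kappa$ initially.

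### B. Plateau stages

We use a strong-coupling decomposition as in Ref. [16]. Write $K=\sum_aK_a$, where $a$ labels the bond, the direction $\sigma_a=\pm1$ of the hop, and its change $d_a$ of $D$. The hop changes $M$ by $m_a=\pm2$. With $H_0=-\Delta M+UD$,

$$
[H_0,K_a]=\omega_aK_a,\qquad\omega_a=-\Delta m_a+Ud_a.
$$

Call a pair $(a,b)$ *resonant* if $m_a+m_b=d_a+d_b=0$. Since $U\ge6\Delta_0$, we have $|\omega_a|\ge2|\Delta|$ for all $a$, and $|\omega_a+\omega_b|\ge2|\Delta|$ for all nonresonant pairs.

Consider $O=-i\sum_ax_aK_a$. The choices $x_a=m_a,d_a,\sigma_a$ give $O=i[H,M],\ i[H,D],\ I$, respectively. Set $Y=Y_1+Y_2$, with

$$
Y_1=-\sum_a\frac{x_a}{\omega_a}K_a,\qquad Y_2=\sum_{\rm nonres}\frac{x_a[K_b,K_a]}{\omega_a(\omega_a+\omega_b)}.
$$

Then $i[H_0,Y_1]=O$, and $i[H_0,Y_2]$ cancels the nonresonant part of $i[K,Y_1]$. Symmetrizing the resonant part in $a$ and $b$ gives the exact identity

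$$
\frac{d\langle Y\rangle}{dt}=\big\langle O+Z+i[K,Y_2]+\partial_tY\big\rangle,\qquad Z=-\frac i2\sum_{\rm res}\frac{x_a+x_b}{\omega_a}[K_b,K_a].\tag{S2}
$$

Hops on disjoint bonds commute, so

$$
\frac{\|Y\|}L\le\frac{CJ}{|\Delta|},\qquad\frac{\|[K,Y_2]\|}L\le\frac{CJ^3}{\Delta^2},\qquad\frac{\|\partial_tY\|}L\le C\Big(\frac{|\dot J_1|}{|\Delta|}+\frac{J|\dot\Delta|}{\Delta^2}\Big).
$$

On a plateau stage the first quantity is at most $C\sqrt\epsilon$. The time integrals of the other two are at most $C\kappa$ and $C\sqrt\epsilon$. Over any part of a stage, therefore,

$$
\Big|\int\langle O+Z\rangle\,dt\Big|\le C\kappa L.\tag{S3}
$$

For $x_a=m_a$ or $d_a$, we have $Z=0$. Thus $\mu$, $w$, and $f$ change by at most $C\kappa$ within a stage.

For the current, a term of $Z$ needs two hops in the same direction with opposite $m_a$. They lie on adjacent bonds, and the term has norm at most $CJ_1J_2/|\Delta|\le CJ^2/\Delta_0$. It moves one particle between sites $j$ and $j+2$ while conserving $D$. This requires $n_j\ne n_{j+2}$ both before and after the move. Its expectation is therefore bounded by its norm times the probability that one of these two sites has the wrong occupation. Hence $|\langle Z\rangle|\le C(J^2/\Delta_0)fL$, and a plateau stage contributes at most

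$$
C\big(\kappa+\lambda\max f\big)\tag{S4}
$$

to $|Q_n|$.

### C. Windows

Consider the window in which $\Delta$ decreases; the other is analogous.

First, $d\langle H\rangle/dt=\langle\dot H\rangle$ shows that $\langle H\rangle$ changes by at most $CgL$. Also $\|H-UD\|\le CgL$. Thus $w$ changes by at most $Cg/U\le C\kappa$.

Second, the window lasts at most $CT\sqrt\epsilon$ and has $J_2\le J\epsilon$, so $\int J_2\,dt\le C\kappa$. Setting $J_2=0$ turns the evolution into a product of gates $G$. Under these gates, $F_-$ remains a sum of bounded two-site terms. Duhamel's formula then shows that this replacement changes the final $f$ by at most $C\kappa$. By the continuity equation, the window contributes

$$
\tfrac14(\mu_{\rm before}-\mu_{\rm after})+O(\kappa)\tag{S5}
$$

to $Q_n$.

Third, we estimate $G$. Let $\Pi$ project onto the bond states whose two occupations both lie in $\{r,r+1\}$. These are the levels $m=0$ of the integer multiplets with $N\pm1$ particles, and the levels $m=\pm\frac12$ of the half-integer multiplets with $N$ particles.

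For small $\epsilon$, these levels are separated by $cU$ from the other levels of their multiplet. The pair $m=\pm\frac12$ has splitting

$$
2\sqrt{\Delta^2+J_1^2(s+\tfrac12)^2}+O(J^2/U).
$$

Each relevant eigenvalue thus has a gap $\gamma\ge c\sqrt{\Delta^2+J^2}$. For a simple eigenvalue, the theorem of Jansen, Ruskai, and Seiler [13] bounds the transition amplitude by

$$
C\bigg[\sum_{\rm ends}\frac{\|\dot h\|}{\gamma^2}+\int\Big(\frac{\|\ddot h\|}{\gamma^2}+\frac{\|\dot h\|^2}{\gamma^3}\Big)dt\bigg].
$$

With $v=\Delta_0/T$, we have $\|\dot h\|\le Cv$, $\|\ddot h\|\le Cv/T$, and $|\dot\Delta|\ge cv$. The amplitude is therefore at most $Cv/J^2=C/\lambda$. At the ends of the window, the eigenvectors lie within $CJ/g=C\sqrt\epsilon$ of $S_z$ eigenstates. Consequently

$$
\|(G-G_0)\Pi\|\le\xi:=C\big(\lambda^{-1}+\sqrt\epsilon\big),
$$

where $G_0$ is an isometry on the range of $\Pi$ that exchanges the two occupations.

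Let $F^{(i)}_\pm$ and $W^{(i)}$ be the parts of Eq. (S1) on bond $i$. We have $1-\Pi\le W^{(i)}$, and exchanging the occupations turns $F_-^{(i)}$ into $F_+^{(i)}$. For any normalized state $\psi$, purified if necessary,

$$
\big\|(F_-^{(i)})^{1/2}G\psi\big\|\le\big\|(F_+^{(i)})^{1/2}\psi\big\|+C\Big(\xi+\big\|(W^{(i)})^{1/2}\psi\big\|\Big).
$$

Minkowski's inequality over the bonds gives

$$
\sqrt{f_{\rm after}}\le\sqrt{f_{\rm before}}+C\big(\xi+\sqrt{w_{\rm before}}+\sqrt\kappa\big).\tag{S6}
$$

### D. Iteration

Every stage and window changes $w$ by at most $C\kappa$, so $w\le Cn\kappa$ during the first $n$ cycles. Iterating Eq. (S6) and using Sec. B gives

$$
f\le C(n^2\xi^2+n^3\kappa)
$$

throughout the plateau stages. By Eq. (S1), $\mu=\pm(1+2w-f)$ at the ends of the windows. Equation (S5) shows that each window contributes $\frac12+O(f+w+\kappa)$. Adding Eq. (S4),

$$
|Q_n-1|\le C\lambda(n^2\xi^2+n^3\kappa).
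$$

Inserting $\xi$ and $\kappa$ gives Eq. (9). ∎

## II. Selection rule for arbitrary drives

We prove Theorem 3. The integrality step follows the idea of the many-body index [17].

Write $H(t)=\sum_Zh_Z(t)$, with each $Z$ an interval. The current across bond $x$ is $I_x^\alpha=\sum_Zi[h_Z,N^\alpha_{Z,>x}]$. The sum runs over intervals straddling $x$, and $N^\alpha_{Z,>x}$ counts flavor $\alpha$ in the part of $Z$ to the right of $x$. With $V(t)$ the evolution and $V=V(T)$,

$$
\mathcal T_x^\alpha=\int_0^TV(t)^\dagger I_x^\alpha(t)V(t)\,dt.
$$

Let $\tilde{\mathcal T}_x^\alpha$ be the same operator for the drive restricted to the set $\Lambda_x$ of $R$ sites on each side of $x$. By definition, $\|\mathcal T_x^\alpha-\tilde{\mathcal T}_x^\alpha\|\le\zeta_R$. Omitting $\alpha$ denotes the sum over flavors.

Take $y=x+2R$, and let $X$ be the $2R$ sites between these bonds. The sets $\Lambda_x$ and $\Lambda_y$ are disjoint, and

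$$
V^\dagger N_X^\alpha V-N_X^\alpha=\mathcal T_x^\alpha-\mathcal T_y^\alpha.\tag{S7}
$$

### A. Reduction to one state

Let $\Omega$ be the Fock state in which every $A$ site holds flavors $1,\dots,n_A$ and every $B$ site holds flavors $1,\dots,n_B$. For any flavor state $\omega$, let $\omega'$ be the product of its restriction to $\Lambda_x$ with $\Omega$ on all other sites. This is again a flavor state. Equation (S7) gives

$$
|\langle\mathcal T_x-\mathcal T_y\rangle_{\omega'}|\le2RN\rho.
$$

The states $\omega'$ and $\omega$ agree on $\tilde{\mathcal T}_x$, while $\omega'$ and $\Omega$ agree on $\tilde{\mathcal T}_y$. Four replacements between $\mathcal T$ and $\tilde{\mathcal T}$ give

$$
|\langle\mathcal T_x\rangle_\omega-\langle\mathcal T_y\rangle_\Omega|\le2RN\rho+4N\zeta_R.\tag{S8}
$$

By periodicity, $\langle\mathcal T_y\rangle_\Omega$ takes only two values as $y$ varies. By the continuity equation for one site, they differ by at most $N\rho$.

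### B. Quantization in the test state

In $\Omega$, the flavors $\alpha\le\min(n_A,n_B)$ fill every site, and the flavors $\alpha>\max(n_A,n_B)$ are absent. Every $h_Z$ conserves each flavor. These flavors therefore remain full or empty and carry no current.

The other $k=|n_A-n_B|$ flavors are mobile. Permuting them leaves the drive and $\Omega$ invariant, up to a sign. Thus $\langle\mathcal T_x\rangle_\Omega=k\langle\mathcal T_x^\alpha\rangle_\Omega$ for any mobile $\alpha$. If $k=0$, this expectation vanishes.

Suppose $k>0$. After the cycle, a site with the correct occupation contains either all mobile flavors or none, exactly as in $\Omega$. If $\bar n_j^\alpha$ denotes its initial occupation, then $\|(n_j^\alpha-\bar n_j^\alpha)V\Omega\|\le\sqrt\rho$. Equation (S7) implies

$$
\big\|(\tilde{\mathcal T}_x^\alpha-\tilde{\mathcal T}_y^\alpha)\Omega\big\|\le u:=2R\sqrt\rho+2\zeta_R.
$$

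The two operators are Hermitian, even in the fermions, and supported on disjoint sets. Their variances add in the product state $\Omega$, so the variance of $\tilde{\mathcal T}_x^\alpha$ is at most $u^2$.

Let $N_>^\alpha$ count flavor $\alpha$ in the right half of $\Lambda_x$. The restricted drive evolves it into $N_>^\alpha+\tilde{\mathcal T}_x^\alpha$, which therefore has integer spectrum. Since $\Omega$ is an eigenvector of $N_>^\alpha$, the mean of $\tilde{\mathcal T}_x^\alpha$ lies within $u$ of an integer. Absorbing the sign of $n_A-n_B$ into that integer $b$,

$$
|\langle\mathcal T_x\rangle_\Omega-b(n_A-n_B)|\le N\big(2R\sqrt\rho+3\zeta_R\big).\tag{S9}
$$

Fix $b$ using one bond, apply Eq. (S8) to every bond, and average. The total error is at most

$$
N\big[(2R+1)\rho+2R\sqrt\rho+7\zeta_R\big]\le N\big(5R\sqrt\rho+7\zeta_R\big).
$$

This is Eq. (10). ∎

## III. Pumping around an off-center monopole

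We prove Theorem 4. Let $m=q-N/2\le0$, so that $\Delta_q=U(m-\frac12)$. Ordering the energies $US_z^2-2\Delta_\pm S_z$ gives the ideal gate:

- In multiplets with $s\ge|m|+1$, the two lowest levels $m$ and $m-1$ are exchanged. This exchanges the occupations $(q,N-q)$ and $(q-1,N-q+1)$.
- In multiplets with $s=|m|$, the level $m-1$ does not exist, and $m$ acquires only a phase.
- The occupations $(q-1,N-q)$ and $(q,N-q+1)$ have $S_z=m-\frac12$. This is the lowest level at both ends, so they are unchanged.

Hence $n_A\in\{q,q-1\}$ and $n_B\in\{N-q,N-q+1\}$ after every half cycle. Let $p_k$ be the probability that $n_A=q-1$ after $k$ half cycles. By number conservation, it is also the probability that $n_B=N-q+1$. Equation (7) becomes

$$
Q_n=p_{2n-1}-\tfrac12(p_{2n-2}+p_{2n}).\tag{S10}
$$

### A. Incoherent flavors

There are $\binom Nq^2$ bond states with occupations $(q,N-q)$, one in each multiplet with $s\ge|m|$. Of these multiplets, $\binom N{q-1}^2$ contain the level $m-1$. Thus $p_1=\eta$.

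The entropy per cell is $2\ln\binom Nq$ and is conserved. After $k$ half cycles, each site has entropy at most

$$
h_2(p_k)+(1-p_k)\ln\binom Nq+p_k\ln\binom N{q-1}.
$$

Subadditivity gives $2h_2(p_k)\ge p_k\ln(1/\eta)$. The function $h_2(p)/p$ decreases strictly from $\infty$ to $0$ on $(0,1]$, so $p_k\le p_*<1$. Equation (S10) then gives $|Q_n|\le p_*$. Finally, $h_2(p)\le p\ln(e/p)$ gives $p_*\le e\sqrt\eta$.

### B. Initial singlets

For $q=1$, call the occupations $n_A=0$ and $n_B=N$ *vacant*. A nonvacant $A$ site holds one particle, and a nonvacant $B$ site holds one hole. The gate exchanges the vacant pair with the particle-hole singlet, up to phases. The other particle-hole states all have $s=N/2-1$ and acquire a common phase.

The first half cycle turns the initial singlets into vacancies. The second creates singlets on the $J_2$ bonds. Thus $p_0=0$, $p_1=1$, $p_2=0$, and $Q_1=1$.

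Label six consecutive sites $0,\dots,5$, so that the state $\psi$ now has singlets on $(01)$, $(23)$, and $(45)$. Put $z=N^{-2}$. The projectors $P_{j,j+1}$ onto these maximally entangled pair states obey

$$
P_{12}P_{23}P_{12}=zP_{12},\qquad P_{23}P_{12}P_{23}=zP_{23},
$$

and likewise with $P_{34}$ in place of $P_{12}$. Sites 1 and 4 are maximally mixed and uncorrelated with each other and with the pair $(23)$. Hence $\langle P_{12}\rangle=z$ and $\langle P_{12}P_{34}\rangle=z^2$.

The third half cycle acts on $(12)$ and $(34)$, giving $p_3=z$. Afterwards, sites 2 and 3 are both vacant with probability $z^2$. They form a singlet with probability

$$
\big\|P_{23}(1-P_{12})(1-P_{34})\psi\big\|^2=\big\|(1-2z)\psi+\chi\big\|^2,\qquad\chi=P_{23}P_{12}P_{34}\psi.
$$

The relations above give $\langle\psi|\chi\rangle=z^2$ and $\|\chi\|^2=z\langle P_{12}P_{34}\rangle=z^3$. The singlet probability is therefore $1-4z+6z^2-3z^3$. The fourth half cycle exchanges these singlets with the vacant pairs, so

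$$
p_4=z+(1-4z+6z^2-3z^3)-z^2=1-3z+5z^2-3z^3.
$$

Equation (S10) now gives Eq. (13).

For the large-$N$ limit, consider a gate whose two sites belong to different singlets. The singlet component on its bond has norm $1/N$, so its action on this state differs from a phase by at most $2/N$. Each $p_k$ depends on finitely many gates. Replacing such gates by phases, one layer at a time, changes $p_k$ by $O(1/N)$ at fixed $k$.

Denote the all-vacant state by $0$ and the singlet patterns on $J_1$ and $J_2$ bonds by $\Sigma_1$ and $\Sigma_2$. The limiting evolution over half cycles is

$$
\Sigma_1\to0\to\Sigma_2\to\Sigma_2\to0\to\Sigma_1\to\Sigma_1,
$$

after which it repeats. Equation (S10) gives $Q_n=1,-\frac12,-\frac12$ with period three. ∎
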